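\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dod}{\overset{{\rm d}}{\longrightarrow}}

\begin{document}

\title[Trajectories in a strongly sparse random environment]{Scaling limits for the trajectory of a random walk in a strongly sparse random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

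\begin{abstract}
A nearest neighbor random walk on the integers is symmetric except at the points of a renewal process, where it has random drifts. We assume that the walk is transient to the right and that the gaps between these points have a regularly varying tail of index $-\beta$. The drifts may depend on the gaps. For $\beta\in(0,1)$ we find a necessary and sufficient condition for the diffusively rescaled trajectory to converge to a Brownian motion with one-way barriers on the range of a $\beta$-stable subordinator. The same condition is necessary and sufficient for the corresponding limit theorem for first passage times of Buraczewski, Dyszewski, Iksanov and Marynych (2020). The limit law of the position differs from the one stated there. More generally, for $\beta\in(0,2)$ and all regularly varying time scales that are at least diffusive, we characterize tightness and identify the subsequential limits, which may have traps and sticky barriers. The limit theorems hold in both the annealed and the weak quenched sense.
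\end{abstract}

\keywords{Functional limit theorem, perpetuity, random walk in a random environment, sparse random environment, sticky Brownian motion}
\subjclass[2020]{Primary: 60K37; Secondary: 60F17, 60J55}
\maketitle

\section{Introduction}

A drift at a single site is enough to change the scaling limit of a simple random walk on $\Z$. We study a walk with random drifts at infinitely many sites, separated by heavy-tailed gaps. Our purpose is to decide when its rescaled trajectory converges, and to describe the limit.

Let $((\xi_k,\lambda_k))_{k\in\Z}$ be independent copies of a random vector $(\xi,\lambda)$ with values in $\N\times(0,1)$. The \emph{marked sites} $S_k$ are defined by $S_0=0$ and $S_k-S_{k-1}=\xi_k$, $k\in\Z$. Put
\[
\omega_z=\begin{cases}\lambda_{k+1},&\text{if }z=S_k\text{ for some }k\in\Z,\\ 1/2,&\text{otherwise.}\end{cases}
\]
The symbol $\omega$ also stands for the whole sequence $((\xi_k,\lambda_k))_{k\in\Z}$. Under the \emph{quenched} law $\P_\omega$, the walk $X=(X_n)_{n\ge0}$ is the Markov chain that starts at $0$ and jumps from $z$ to $z+1$ with probability $\omega_z$, and to $z-1$ otherwise. Averaging over $\omega$ gives the \emph{annealed} law $\P$. The environment is called \emph{strongly sparse} if $\E\xi=\infty$.

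The model is due to Matzavinos, Roitershtein and Seol \cite{MRS}. For $\xi=1$ it is the walk in an iid environment studied by Kesten, Kozlov and Spitzer \cite{KKS}. Annealed limit theorems for the first passage times were obtained in \cite{BDIMR} for $\E\xi<\infty$, and by Buraczewski, Dyszewski, Iksanov and Marynych \cite{BDIM} for $\E\xi=\infty$. Buraczewski, Dyszewski and Ko{\l}odziejska \cite{BDK} later proved weak quenched limit theorems for these times, and Ko{\l}odziejska \cite{Kol} studied the favorite sites. The results on strong sparsity require moment or Cram\'er-type conditions on the drift and restrict its dependence on the gap. Moreover, first passage times determine only the running maximum, and under strong sparsity the walk may stay at a macroscopic distance from its maximum. To our knowledge, the diffusive limit of the position, and that of the trajectory, have not been found before.

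Our limit processes are related to two other models. The basic one is a Brownian motion that cannot go back across a point of a random Cantor set once it has reached that point. We call it a \emph{Brownian ratchet}, a name used in \cite{DP} for a Brownian motion whose reflecting barrier moves forward at random times. The other limits are time changes of the ratchet. They include the exponential traps known from iid environments \cite{DG,ESZ,PS}, as well as sticky reflection at the barriers.

Section~\ref{sec:main} contains the results and a comparison with earlier work. In Section~\ref{sec:ratchet} we represent $X$ as a delayed discrete ratchet. Section~\ref{sec:strategy} outlines the argument, Section~\ref{sec:tails} treats the environment, and Section~\ref{sec:proofs} completes the proofs.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}
Put $\rho=(1-\lambda)/\lambda$ and $\rho_k=(1-\lambda_k)/\lambda_k$. There are two standing assumptions:
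\begin{itemize}
\item[($\xi$)] $t\mapsto\P\{\xi>t\}$ is regularly varying of index $-\beta$, where $\beta\in(0,2)$;
\item[($\rho$)] $\E\log\rho\in[-\infty,0)$.
\end{itemize}
They make $X$ transient to $+\infty$. Strong sparsity requires $\beta\le1$; the other values of $\beta$ need no extra work. With $\Pi_{i,k}=\rho_{i+1}\cdots\rho_k$ and $\Pi_{k,k}=1$, the series
\[
R_j=\sum_{k>j}\Pi_{j,k}\,\xi_k,\qquad W_j=\sum_{i\le j}\xi_i\,\Pi_{i,j},\qquad j\in\Z,
\]
converge a.s. Note that $R_j$ depends only on the indices larger than $j$, and $W_j$ only on the others. We write $R=R_0$, $W=W_0$ and $T_z=\inf\{n\ge0:X_n=z\}$. The Skorokhod space $D$ on $[0,\infty)$ carries the $J_1$-topology, and $f^\leftarrow(z)=\inf\{u\ge0:f(u)>z\}$.

\subsection{Notation}\label{sec:limit}
Let $B$ be a reflected Brownian motion started at $0$, and let $\ell$ be its local time at $0$, normalized so that $B-\ell$ is a standard Brownian motion. We stop both at the time $\theta$ when $B$ hits $1$. Then $\E\theta=1$ and $\ell(\theta)$ is standard exponential. For $x>0$ and $v\ge0$, the \emph{piece with parameters $(x,v)$} is the triple $(h,y,c)$ given by
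\[
h=x^2\theta,\qquad y(u)=xB(u/x^2),\qquad c(u)=2v\,\ell(u/x^2),\qquad u\ge0.
\]
For $x=0$ we put $h=0$, $y=0$ and $c(u)=2v\,\ell(\theta)$ for $u\ge0$. In both cases $y(u)=c(u)=0$ for $u<0$.

Call a measure $\Lambda({\rm d}x,{\rm d}v)$ on $[0,\infty)^2\setminus\{(0,0)\}$ \emph{admissible} if $\Lambda\{x>z\}=z^{-\beta}$ for all $z>0$ and $\int(1\wedge v)\dd\Lambda<\infty$. Let $\cN=\sum_i\delta_{(t_i,x_i,v_i)}$ be a Poisson random measure with intensity ${\rm LEB}\otimes\Lambda$, where $t_i\ge0$. Given $\cN$, take independent pieces $(h_i,y_i,c_i)$ with parameters $(x_i,v_i)$. Put
\[
H(t)=\sum_{t_i\le t}h_i,\qquad \C(t)=\sum_{t_i\le t}c_i(\infty),\qquad
L(t)=\begin{cases}\sum_{t_i\le t}x_i,&\beta<1,\\ t,&\beta\ge1.\end{cases}
\]
For $\sigma\in\{0,1\}$ define
\[
\Y(u)=\begin{cases}\sum_i y_i(u-H(t_i-)),&\beta<1,\\ H^\leftarrow(u),&\beta\ge1,\end{cases}
\qquad \A(u)=\sigma u+\sum_i c_i(u-H(t_i-)),
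\]
and finally
\[
\X=\Y\circ\A^\leftarrow,\qquad \T=\A\circ\Y^\leftarrow .
\]
We use $\X$ only if $\sigma=1$ or $\Lambda\{v>0\}=\infty$.

The process $\Y$ is continuous, and its law depends only on $\beta$. For $\beta<1$ it is the Brownian ratchet. It crosses the gaps in the range of the stable subordinator $L$ one after another, each as a Brownian motion reflected at the left end of the gap. By the scaling of $\cN$, it is self-similar of index $1/2$. In $\X$, a point with $x_i=0$ is an exponential trap, and a point with $x_i,v_i>0$ is a gap with a sticky left end. If $\sigma=1$ and $\Lambda\{v>0\}=0$, then $\X=\Y$.

We say that $\Xi_a$ converges to $\Xi$ in the \emph{weak quenched sense} if the random measures $\P_\omega\{\Xi_a\in\cdot\}$ converge in distribution to $\P\{\Xi\in\cdot\mid\cN\}$. This implies $\Xi_a\dod\Xi$ under $\P$.

\subsection{Results for $\beta\in(0,1)$ on the diffusive scale}

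\begin{thm}\label{thm:1}
Let $\beta\in(0,1)$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $\P\{R>t^2\}=o(\P\{\xi>t\})$ as $t\to\infty$.
\item[(b)] $T_n/n^2\dod\Y^\leftarrow(1)$ under $\P$.
\item[(c)] $X_n/n^{1/2}\dod\Y(1)$ under $\P$.
\item[(d)] $X_{[n\cdot]}/n^{1/2}$ converges to $\Y$ in $D$ in the weak quenched sense.
\end{itemize}
If $\E\rho^\gamma<1$ for some $\gamma>\beta/2$, they are also equivalent to
\begin{itemize}
\item[(e)] $\P\{\rho\xi>t^2\}=o(\P\{\xi>t\})$ as $t\to\infty$.
\end{itemize}
\end{thm}

The law of the limit can be computed, also in the presence of traps and stickiness. Let ${\bf e}_q$ be an independent exponential time of rate $q>0$. Put $\mu=\sqrt{2q}$ and
\[
F=F(x,v)=\cosh\mu x+\mu v\,x^{-1}\sinh\mu x,\qquad F(0,v)=1+\mu^2v.
\]

\begin{prop}\label{prop:law}
Let $\beta\in(0,1)$, $\sigma=1$ and let $\Lambda$ be admissible. For $z\ge0$,
\begin{align}
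\E e^{-z\X({\bf e}_q)}&=\frac{\int F^{-1}\big(F-\cosh\mu x+\int_0^xe^{-zw}\mu\sinh(\mu(x-w))\dd w\big)\dd\Lambda}{\int(1-e^{-zx}F^{-1})\dd\Lambda},\label{eq:laplace}\\
\E\X({\bf e}_q)&=\frac{\int F^{-1}\sinh\mu x\dd\Lambda}{\mu\int(1-F^{-1})\dd\Lambda}.\label{eq:mean}
\end{align}
\end{prop}

By self-similarity, \eqref{eq:laplace} determines the law of $\Y(1)$, and
\[
\E\Y(1)=\sqrt{\frac2\pi}\;\frac{\int_0^\infty x^{-\beta-1}\tanh x\dd x}{\int_0^\infty x^{-\beta-1}(1-1/\cosh x)\dd x}.
\]

\subsection{Results for general scales}
Fix a positive function $\varphi$ that is regularly varying of index $\beta/\alpha$, where $\alpha\in(0,\beta/2]$. We assume that either $\varphi(t)=t^2$, in which case $\sigma=1$, or $\varphi(t)/t^2\to\infty$, in which case $\sigma=0$. For a real parameter $a\to\infty$ put
\[
N=\frac1{\P\{\xi>a\}},\qquad b=\varphi(a),\qquad s=\begin{cases}a,&\beta<1,\\ N\,\E[\xi\wedge a],&\beta\ge1.\end{cases}
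\]
These will be the orders of the number of marked sites visited, of the elapsed time and of the distance covered. Consider the condition
\begin{equation}\label{eq:tight}
\P\{R>\varphi(t)\}=O(\P\{\xi>t\}),\qquad t\to\infty,
\end{equation}
and, for $p,q\ge0$, the function
\[
\Phi_a(p,q)=N\,\E\big[(1-e^{-p\xi_1^2/a^2})e^{-q\rho_1\xi_1W/b}\big]+N\,\E\big[e^{-q(W-\xi_0)R/b}-e^{-qWR/b}\big].
\]

\begin{thm}\label{thm:2}
{\rm(i)} The variables $T_{[s]}/b$ are tight under $\P$ as $a\to\infty$ if and only if \eqref{eq:tight} holds.

{\rm(ii)} Assume \eqref{eq:tight}. Every sequence $a\to\infty$ has a subsequence along which $\Phi_a$ converges pointwise. Along any sequence for which $\Phi_a$ converges,
\begin{equation}\label{eq:Phi}
\Phi_a(p,q)\to\int(1-e^{-px^2-qv})\dd\Lambda
\end{equation}
for a unique admissible $\Lambda$, and the following hold in the weak quenched sense.
\begin{itemize}
\item The finite-dimensional distributions of $(T_{[sz]}/b)_{z>0}$ converge to those of $\T$.
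\item If $\sigma=1$ or $\Lambda\{v>0\}=\infty$, the finite-dimensional distributions of $(X_{[bt]}/s)_{t>0}$ converge to those of $\X$. The convergence holds in $D$ unless $\sigma=0$ and $\beta<1$.
\end{itemize}

{\rm(iii)} Let $\beta<1$ and $\varphi(t)=t^2$. Under $\P$, the processes $X_{[n\cdot]}/n^{1/2}$ converge in distribution in $D$ to a process that is a.s.\ unbounded from above if and only if \eqref{eq:tight} holds and $\Phi_a$ converges pointwise as $a\to\infty$.
\end{thm}

The exception in (ii) cannot be removed. For $\sigma=0$ and $\beta<1$ the process $\X$ is nondecreasing, whereas the walk makes downward moves of order $a$. The last theorem makes $\Lambda$ explicit.

\begin{thm}\label{thm:3}
Assume that, as $t\to\infty$,
\begin{itemize}
\item[(1)] $\P\{R>\varphi(t)\}/\P\{\xi>t\}\to\kappa\in[0,\infty)$, with $\kappa>0$ if $\sigma=0$;
\item[(2)] given $\xi>t$, the variable $\rho\xi/\varphi(\xi)$ converges in law to a finite variable $\zeta$.
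\end{itemize}
Take $\zeta$ independent of $W$ and put $C_W=\E[W^\alpha-(W-\xi_0)^\alpha]\in(0,\infty)$. Then \eqref{eq:Phi}, and both conclusions that follow it, hold as $a\to\infty$. On $\{x>0\}$, the measure $\Lambda$ is the image of $\beta x^{-\beta-1}{\rm d}x\otimes\P$ under the map to $(x,\zeta Wx^{\beta/\alpha})$. On $\{x=0\}$ it is given by
\[
\Lambda\{x=0,\,v>z\}=\big(\kappa C_W-\E(\zeta W)^\alpha\big)z^{-\alpha},\qquad z>0.
\]
Assumption {\rm(2)} holds with $\zeta=0$ if $\xi$ and $\rho$ are independent, and also if $\P\{\rho\xi>\varphi(t)\}=o(\P\{\xi>t\})$.
\end{thm}

\subsection{Comparison to earlier limit theorems}
We refer to the arXiv versions of \cite{BDIM} and \cite{BDK}.

\emph{First passage times.} The variable $\Y^\leftarrow(1)$ has the law of the limit $2\chi$ in cases (A) and (B1) of \cite[Theorem 2.1]{BDIM}. That theorem assumes $\E(\rho\xi)^{\beta/2+\eps}<\infty$ and a joint tail condition called $(\xi\rho1)$. In case (A), where $\E\rho^\gamma<1$ for some $\gamma>\beta/2$, Theorem~\ref{thm:1} replaces both by the necessary and sufficient condition (e). For example, $\rho=\eps\xi/\log(e\xi)$ with small $\eps$ satisfies (e) but not the moment condition.

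In the other cases of \cite{BDIM}, $\log\rho$ is nonarithmetic, $\E\rho^\alpha=1$, $\E\rho^\alpha\log^+\rho<\infty$ and $\E(\rho\xi)^\alpha<\infty$. By the Kesten--Goldie theorem \cite{Goldie}, these conditions give $t^\alpha\P\{R>t\}\to C_R\in(0,\infty)$. Hence Theorem~\ref{thm:3} applies with $\zeta=0$ and with $\varphi(t)=t^2$ or $\varphi(t)=\P\{\xi>t\}^{-1/\alpha}$. It thus covers the settings of all four main theorems of \cite{BDIM}, without the conditions $(\xi\rho1)$ and $(\xi\rho2)$. Comparing the limits identifies the constant left implicit there as $\mathcal C_Z(\alpha)=\Gamma(1+\alpha)C_RC_W$. It also shows that in case (B2) the constant $\mathcal C_\mu$ of \cite{BDIM} should be divided by $\lim_{t\to\infty}t^\beta\P\{\xi>t\}$.

\emph{The position.} Theorem 2.1 of \cite{BDIM} also asserts that $X_n/n^{1/2}\dod(2\chi)^{-1/2}$. This is true for $\max_{k\le n}X_k$, but not for $X_n$. Indeed, in cases (A) and (B1), $(2\chi)^{-1/2}$ has the law of $\max_{[0,1]}\Y$. Since $\Y(u)<\max_{[0,u]}\Y$ for almost every $u$, self-similarity gives $\Y(1)<\max_{[0,1]}\Y$ a.s. So the two laws differ.

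\emph{New regimes.} Theorem~\ref{thm:2} includes arithmetic $\log\rho$, and neither it nor Theorem~\ref{thm:3} needs a root of $\E\rho^\alpha=1$. Sticky barriers do occur. Let $\beta<1$ and $\rho=\eps\xi$, with $\eps$ so small that $\E\rho^\gamma<1$ for some $\gamma>\beta/2$. Grey's theorem \cite{Grey} gives $\P\{R>t\}\sim\P\{\rho\xi>t\}/(1-\E\rho^{\beta/2})$, so Theorem~\ref{thm:3} applies with $\varphi(t)=t^2$ and $\zeta=\eps$.

The weak quenched theorems of \cite{BDK} concern $T_n-\E_\omega T_n$ for $\beta<4$, assuming $\E\rho^{2\gamma}<1$ and $\E\xi^\gamma\rho^{3\gamma}<\infty$ for some $\gamma\in(\beta/4,1\wedge\beta)$. There each drift is paired with the gap on its left, which makes no difference when $\xi$ and $\rho$ are independent. We follow the pairing of \cite{BDIM}. We do not treat slowly varying tails of $\xi$ or $R$.

\section{An associated ratchet walk}\label{sec:ratchet}

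\subsection{The construction}
\emph{Block $k$} consists of the edges between $S_{k-1}$ and $S_k$. A step of $X$ is \emph{leading} if, for some $k\ge1$, it is made in block $k$ between the times $T_{S_{k-1}}$ and $T_{S_k}$. This splitting of the time is also used in \cite{BDK}. Erasing all other steps gives the \emph{ratchet walk} $\widehat X$, which we interpolate linearly. Let $\widehat T_z$ be its first passage times.

The erased steps form left excursions from marked sites. Let $d_m$ be the number of steps erased between the $m$th and the $(m+1)$st leading step, and put $\tau_m=m+d_0+\dots+d_{m-1}$. Then $T_z=\tau_{\widehat T_z}$ for $z\ge0$. For $\tau_m\le n<\tau_{m+1}$, either $X_n=\widehat X_m$, or $\widehat X_m$ is a marked site and $X$ is making a left excursion from it.

Under $\P_\omega$, $X$ is the walk on a network in which the edges of a block have equal conductances. The ratio of the conductances in blocks $i$ and $k\ge i$ is $\Pi_{i,k}$. Put $R_{j,m}=\sum_{j<k\le m}\Pi_{j,k}\xi_k$. The strong Markov property and the usual network formulas \cite[Chapter 2]{LP} give the following facts under $\P_\omega$.
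\begin{itemize}
\item[(E1)] The parts of the path between the successive times $T_{S_k}$, $k\ge0$, are independent. In the $k$th part, the leading steps form a simple random walk reflected at $S_{k-1}$ and stopped at $S_k$. Its mean duration is $\xi_k^2$ and its mean number of visits to $S_{k-1}$ is $\xi_k$. At each such visit an independent geometric number, of mean $\rho_k$, of left excursions is inserted.
\item[(E2)] The lengths of the left excursions from $S_j$ are iid with mean $2W_j$. For $0\le j<m$, the number of them made before $T_{S_m}$ is independent of the lengths and is geometric on $\{0,1,\dots\}$ with mean $R_{j,m}$.
\item[(E3)] For $1\le d\le\xi_k$, the probability of visiting $S_k-d$ after $T_{S_k}$ is $R_k/(R_k+d)$.
\end{itemize}
In particular, the mean number of non-leading steps before $T_{S_m}$ is $2V_m$, where
\[
V_m=\sum_{k=1}^m\xi_k\rho_kW_{k-1}=\sum_{k=1}^m\sum_{i<k}\xi_i\Pi_{i,k}\xi_k .
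\]
Regrouping the double sum gives, for $0\le j<m$ and $k\ge1$,
\begin{align}
V_m&=V_j+W_jR_{j,m}+\sum_{j<i<m}\xi_iR_{i,m},\label{eq:V1}\\
V_k+W_kR_k&=V_{k-1}+W_{k-1}R_{k-1}+\xi_kR_k.\label{eq:V2}
\end{align}

\subsection{The notation}
Put $r=[N^{1/2}]$. \emph{Window $l$} consists of the blocks $(l-1)r+1,\dots,lr$. Its parameters are
\[
x_l^a=\frac1a\Big(\sum_{(l-1)r<k\le lr}\xi_k^2\Big)^{1/2},\qquad v_l^a=\frac{V_{lr}-V_{(l-1)r}}{b}.
\]
With $m_l=\widehat T_{S_{lr}}$, its \emph{piece} is the triple $(h_l^a,y_l^a,c_l^a)$ given by
\[
h_l^a=\frac{m_l-m_{l-1}}{a^2},\quad y_l^a(u)=\frac{\widehat X_{(m_{l-1}+a^2u)\wedge m_l}-S_{(l-1)r}}{a},\quad
c_l^a(u)=\frac1b\sum_{\substack{m_{l-1}\le m<m_l\\ m\le m_{l-1}+a^2u}}d_m
\]
for $u\ge0$, with $y_l^a(u)=c_l^a(u)=0$ for $u<0$. Convergence of pieces means convergence of $h$, uniform convergence of $y$, and weak convergence of the finite measure ${\rm d}c$. By (E1), the pieces are independent under $\P_\omega$, and
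\begin{equation}\label{eq:means}
\E_\omega h_l^a=(x_l^a)^2,\qquad \E_\omega c_l^a(\infty)=2v_l^a.
\end{equation}

Let $\eps_j$ be the length of a left excursion from $S_j$, and put $\psi_j=\E_\omega[\eps_j\one\{\eps_j>b^{1/2}\}]$. The \emph{defect} of the first window is
\begin{equation}\label{eq:defect}
\Delta_1^a=\min_{0\le j<r}\Big(\psi_j+\frac{S_r-\xi_{j+1}}a+\frac{V_r-W_jR_{j,r}}b+\frac{\xi_{j+1}}a\wedge\frac{R_{j+1}}{\xi_{j+1}}\Big).
\end{equation}
The defect $\Delta_l^a$ of window $l$ is defined by shifting the environment. The sequence $(x_l^a,v_l^a,\Delta_l^a)_{l\ge1}$ is stationary under $\P$.

\section{The strategy of the proofs}\label{sec:strategy}

We do not use branching processes. A small defect means that one marked site $S_j$ accounts for the whole window. The block to its right carries nearly all the length, and the left excursions from $S_j$ carry nearly all the delay. Then the piece of the window is close to a Brownian piece with the same parameters (Lemma~\ref{lem:piece}). Seeing a deep trap as a geometric number of excursions follows \cite{DG,ESZ,PS}.

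Two facts about the environment are needed. First, the parameters of the windows converge to $\cN$ (Proposition~\ref{prop:Phi}). To prove this we turn \eqref{eq:V2} into a telescoping sum, a device used for sums of dependent heavy-tailed variables in \cite{BJMW}. Second, the windows that matter have small defects (Proposition~\ref{prop:defect}). The reason is that, when a window is read from right to left, the environment beyond the first exceptional site is fresh. It then remains to concatenate the pieces and to check that the erased excursions are short in space.

We use the following classical consequences of $(\xi)$; see \cite{BGT} for regular variation. By Karamata's theorem,
\begin{equation}\label{eq:karamata}
Na^{-k}\,\E[\xi^k\one\{\xi\le\delta a\}]\to\frac{\beta}{k-\beta}\,\delta^{k-\beta},\qquad k>\beta,\ \delta>0.
\end{equation}
Next, $S_{[Nt]}/s\dod L(t)$. For $\beta\ge1$ this is a weak law of large numbers, and it holds locally uniformly in $t$. Finally, $r\,\E[\xi\wedge a]/a$ is regularly varying of index $\beta/2-(\beta\wedge1)<0$. Hence
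\begin{equation}\label{eq:Sr}
r\,\E[\xi\wedge a]/a\to0\qquad\text{and}\qquad S_r/a\to0\text{ in probability}.
\end{equation}
Let $g$ be a regularly varying function of index $-\alpha$ with $g(\varphi(t))\sim\P\{\xi>t\}$. Then $Ng(b)\to1$, and \eqref{eq:tight} says that $\P\{R>t\}=O(g(t))$. The letter $C$ denotes constants that may change from line to line.

\section{The distribution tail behavior of a window}\label{sec:tails}

In this section we assume \eqref{eq:tight}. Fix $\alpha_1,\alpha_2$ with $\alpha/2<\alpha_1<\alpha<\alpha_2<\beta\wedge1$.

\subsection{The marginal behavior}

\begin{lem}\label{lem:tails}
For all large $a$ and all $z,q>0$,
\begin{align}
N\P\{R>bz\}&\le C(z^{-\alpha_1}+z^{-\alpha_2}),\label{eq:potter}\\
N\E[1\wedge q\xi_0R/b]&\le C(q^{\alpha_1}+q^{\alpha_2}).\label{eq:xiR}
\end{align}
Moreover, $V_r/b\to0$ in probability, and
\begin{gather}
\lim_{\delta\to0}\limsup_{a\to\infty}N\E\big[1\wedge q\xi_0(\delta\wedge R/b)\big]=0,\label{eq:small}\\
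(N/r)\,\E[1\wedge WR/b]\to0.\label{eq:WR}
\end{gather}
\end{lem}

\begin{proof}
Potter's bound for $g$ gives \eqref{eq:potter} when $bz$ exceeds a suitable constant. For the other $z$, use $N=O(b^{\alpha_2})$. Since $\xi_0$ and $R$ are independent, for $\delta\in(0,\infty]$ we get
\[
N\E\big[1\wedge q\xi_0(\delta\wedge R/b)\big]\le C\int_0^1\E\big[\big((q\xi/z)^{\alpha_1}+(q\xi/z)^{\alpha_2}\big)\one\{q\delta\xi>z\}\big]\dd z .
\]
As $\alpha_2<\beta\wedge1$, this proves \eqref{eq:xiR} and \eqref{eq:small}.

We have $\E R^{\alpha_1}<\infty$, and $R_0>\rho_1R_1$ with independent factors on the right. Hence $\E\rho^{\alpha_1}<1$, and by subadditivity $\E W^{\alpha_1}\le\E\xi^{\alpha_1}/(1-\E\rho^{\alpha_1})<\infty$. So the expression in \eqref{eq:WR} is at most $C(N/r)b^{-\alpha_1}$, which is regularly varying of index $\beta/2-\beta\alpha_1/\alpha<0$. Finally, \eqref{eq:V1} gives $V_r\le WR+\sum_{i=1}^r\xi_iR_i$, whence $\E[1\wedge V_r/b]=O(r/N)$.
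\end{proof}

\subsection{The joint behavior}

\begin{prop}\label{prop:Phi}
Every sequence $a\to\infty$ has a subsequence along which $\Phi_a$ converges. Along any sequence for which it converges, \eqref{eq:Phi} holds for a unique admissible $\Lambda$, and
\begin{equation}\label{eq:J1}
\Big(\sum_{l\le tN/r}\big((x_l^a)^2,v_l^a\big)\Big)_{t\ge0}\dod\Big(\sum_{t_i\le t}(x_i^2,v_i)\Big)_{t\ge0}
\end{equation}
in the $J_1$-topology for $\mathbb R^2$-valued functions.
\end{prop}

\begin{proof}
Fix $p,q\ge0$. We first show that
\begin{equation}\label{eq:tele}
(N/r)\,\E\big[1-e^{-p(x_1^a)^2-qv_1^a}\big]=\Phi_a(p,q)+o(1).
\end{equation}
Put
\[
G_k=\exp\Big(-pa^{-2}\sum_{i=1}^k\xi_i^2-qV_k/b\Big),\qquad P_k=G_ke^{-qW_kR_k/b}.
\]
By \eqref{eq:WR} and stationarity, the left side of \eqref{eq:tele} equals $(N/r)\E[P_0-P_r]+o(1)$. By \eqref{eq:V2},
\[
P_{k-1}-P_k=G_{k-1}e^{-qW_{k-1}R_{k-1}/b}\big(1-e^{-p\xi_k^2/a^2}\big)+G_k\big(e^{-q(W_k-\xi_k)R_k/b}-e^{-qW_kR_k/b}\big).
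\]
We simplify $N\E[P_{k-1}-P_k]$ in three steps, with errors that are uniform in $1\le k\le r$. Note that $\E[1-G_k]\le\E[1-G_r]\to0$ by \eqref{eq:Sr} and Lemma~\ref{lem:tails}.

First, $G_{k-1}$ is independent of $\xi_k$. Replacing it by $1$ costs at most
\[
\E[1-G_r]\,N\E[1-e^{-p\xi^2/a^2}]=o(1).
\]
Second, $G_k$ is independent of $R_k$. Replacing it by $1$ costs at most
\[
\E[1-G_r]\,N\P\{R>\delta b\}+N\E\big[1\wedge q\xi_0(\delta\wedge R/b)\big]
\]
for every $\delta>0$, which is $o(1)$ by \eqref{eq:potter} and \eqref{eq:small}. Third, $R_{k-1}=\rho_k\xi_k(1+R_k/\xi_k)$, and $e^{-w}-e^{-w(1+z)}\le1\wedge z$ for $w,z\ge0$. So replacing $R_{k-1}$ by $\rho_k\xi_k$ costs at most
\[
pNa^{-2}\E[\xi^2\one\{\xi\le\delta a\}]+N\P\{\xi>\delta a\}\,\E[1\wedge R/(\delta a)],
\]
which is $o(1)$ by \eqref{eq:karamata}, on letting $a\to\infty$ and then $\delta\to0$. By stationarity, what remains is $\Phi_a(p,q)$. Averaging over $k$ proves \eqref{eq:tele}.

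Put $\bar v_l^a=b^{-1}\sum_{(l-1)r<i<lr}\xi_iR_{i,lr}$. The vectors $((x_l^a)^2,\bar v_l^a)$, $l\ge1$, are iid, and $0\le v_1^a-\bar v_1^a\le WR/b$ by \eqref{eq:V1}. In view of \eqref{eq:WR}, we may replace $v$ by $\bar v$ in both \eqref{eq:J1} and \eqref{eq:tele}. The sum up to $tN/r$ then has Laplace transform $\exp(-t\Phi_a(p,q)+o(1))$. By $(\xi)$ and \eqref{eq:xiR},
\[
\Phi_a(p,0)\to\Gamma(1-\beta/2)p^{\beta/2},\qquad \limsup_{a\to\infty}\Phi_a(p,q)\le C(p^{\beta/2}+q^{\alpha_1}+q^{\alpha_2}).
\]
The bound near the origin shows that the sums are tight. Hence convergent subsequences exist, and every limit of $\Phi_a$ is the Laplace exponent of a bivariate subordinator. The bound is sublinear at infinity, so the subordinator has no drift. Thus \eqref{eq:Phi} holds, and the value at $q=0$ shows that $\Lambda$ is admissible. For partial sums of a row-wise iid array, convergence at $t=1$ implies $J_1$-convergence \cite[Theorem 16.14]{Kal}.
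\end{proof}

\begin{prop}\label{prop:defect}
For every $\eps>0$, $\ (N/r)\,\P\{x_1^a+v_1^a>\eps,\ \Delta_1^a>\eps\}\to0$.
\end{prop}

\begin{proof}
For $\delta\in(0,1)$ put
\[
\Sigma_1=\frac1a\sum_{k=1}^r\xi_k\one\{\xi_k\le\delta a\},\quad \Sigma_2=\sum_{k=1}^r\xi_k\Big(\delta\wedge\frac{R_k}b\Big),\quad \Sigma_3=\max_{1\le k\le r}\Big(\frac{\xi_k}a\wedge\frac{R_k}{\xi_k}\Big).
\]
Let $\eta\in(0,1)$. Since $\E\Sigma_1\to0$ by \eqref{eq:Sr}, Chebyshev's inequality and \eqref{eq:karamata} give $\limsup(N/r)\P\{\Sigma_1>\eta\}\le C\eta^{-2}\delta^{2-\beta}$. Further,
\[
\P\{\Sigma_2>\eta\}\le\frac r\eta\,\E[1\wedge\xi_0(\delta\wedge R/b)],\qquad \P\{\Sigma_3>\eta\}\le r\,\P\{\xi>\eta a\}\P\{R>\eta^2a\}.
\]
Together with \eqref{eq:small} and \eqref{eq:WR}, these bounds show that $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3+WR/b$ satisfies
\begin{equation}\label{eq:Sigma}
\lim_{\delta\to0}\limsup_{a\to\infty}(N/r)\,\P\{\Sigma>\eps/2\}=0.
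\end{equation}

Let $J$ be the largest $j\in\{0,\dots,r-1\}$ such that $\xi_{j+1}>\delta a$ or $R_{j,r}>\delta b$. If there is no such $j$, then $x_1^a+v_1^a\le\Sigma$ by \eqref{eq:V1}. If $J$ exists, we take $j=J$ in \eqref{eq:defect} and obtain from \eqref{eq:V1} that
\[
\Delta_1^a\le\Sigma+\psi_J+S_J/a+V_J/b.
\]
The event $\{J=j\}$ depends on the indices larger than $j$, whereas $\psi_j$, $S_j$ and $V_j$ depend on the others. Therefore
\[
\P\{J\text{ exists},\ \psi_J+S_J/a+V_J/b>\eps/2\}\le\P\{J\text{ exists}\}\big(\P\{\psi_0>\eps/4\}+\P\{S_r/a+V_r/b>\eps/4\}\big).
\]
For fixed $\delta$, the first factor is $O(r/N)$ by $(\xi)$ and \eqref{eq:potter}. The second tends to $0$. Indeed, $\psi_0\to0$ a.s.\ because $W<\infty$, and the last probability is handled by \eqref{eq:Sr} and Lemma~\ref{lem:tails}. Now apply \eqref{eq:Sigma}.
\end{proof}

\section{The proofs}\label{sec:proofs}

We begin with two lemmas on the walk. In the first, the environments are deterministic.

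\begin{lem}\label{lem:piece}
Let $\omega_a$ be environments such that $x_1^a\to x$, $v_1^a\to v$ and $\Delta_1^a\to0$. Then $S_r/a\to x$, and under $\P_{\omega_a}$ the piece $(h_1^a,y_1^a,c_1^a)$ converges in distribution to the piece with parameters $(x,v)$.
\end{lem}

\begin{proof}
Let $j=j(a)$ attain the minimum in \eqref{eq:defect}. Since $\xi_{j+1}\le ax_1^a\le S_r$, we have $\xi_{j+1}/a\to x$ and $S_r/a\to x$. Also $W_jR_{j,r}/b\to v$ and $2\le2W_j\le b^{1/2}+\psi_j$.

Let $E_i$ be the total length of the first $i$ left excursions from $S_j$, the iid sequence of lengths being continued indefinitely. Truncate the lengths at $b^{1/2}$ and apply Doob's inequality. If $mW_j=O(b)$, this gives
\begin{equation}\label{eq:LLN}
\E_{\omega_a}\max_{i\le m}|E_i-2iW_j|\le2m\psi_j+2(2mW_jb^{1/2})^{1/2}=o(b).
\end{equation}

\emph{Case $x=0$.} Here $h_1^a\to0$ in probability and $\sup y_1^a\le S_r/a\to0$. The measure ${\rm d}c_1^a$ is carried by $[0,h_1^a]$, so only its mass matters. If $v=0$, the mass tends to $0$ by \eqref{eq:means}. Let $v>0$, so that $R_{j,r}\to\infty$. Let $Z$ be the number of left excursions from $S_j$ before $T_{S_r}$. They consist of non-leading steps. By (E2), the variable $bc_1^a(\infty)-E_Z\ge0$ has mean $2(V_r-W_jR_{j,r})=o(b)$, and $Z/R_{j,r}$ converges in law to a standard exponential variable. By \eqref{eq:LLN}, $c_1^a(\infty)\dod2v\,\ell(\theta)$.

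\emph{Case $x>0$.} Write $\xi'=\xi_{j+1}$ and $\rho'=\rho_{j+1}$. The last term of \eqref{eq:defect} forces $R_{j+1}/\xi'\to0$. As $R_{j,r}=\rho'(\xi'+R_{j+1,r})$, we get $\xi'\rho'W_j/b\to v$. Outside the time interval $[T_{S_j},T_{S_{j+1}}]$, the leading steps of the window cover a distance $o(a)$, and their mean number is at most $(S_r-\xi')^2=o(a^2)$. The mean number of non-leading steps outside this interval is $2(V_r-\xi'\rho'W_j)=o(b)$. Since the limit $y$ is uniformly continuous and ${\rm d}c$ carries the weak topology, all these steps can be discarded.

We are left with the crossing of block $j+1$. Let $K_i$ be the number of excursions inserted at the first $i$ visits of the reflected walk to $S_j$. It is a sum of $i$ independent variables with mean $\rho'$ and variance $\rho'(1+\rho')$. For $m=O(\xi')$,
\[
\E_{\omega_a}\max_{i\le m}W_j^2(K_i-i\rho')^2\le4mW_j^2\rho'(1+\rho')=O(bW_j+b^2/\xi')=o(b^2).
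\]
Together with \eqref{eq:LLN}, this shows that $\max_{i\le m}|E_{K_i}/b-2vi/\xi'|\to0$ in probability. Now scale time by $\xi'^2$, and scale the reflected walk and its number of visits to $S_j$ by $\xi'$. By Donsker's theorem, the walk, the number of visits and the duration of the crossing converge jointly to $(B,\ell,\theta)$. The claim follows.
\end{proof}

\begin{lem}\label{lem:back}
Put $M_a(t)=\max_{0\le k\le tN}\big(S_k-\inf_{n\ge T_{S_k}}X_n\big)$. For every $t>0$, $M_a(t)/s\to0$ in $\P$-probability.
\end{lem}

\begin{proof}
Call a block $k\in[1,tN]$ \emph{long} if $\xi_k>\delta a$, and put $d=[a^{1/2}]$. By (E3), the probability that the walk visits $S_k-d$ after $T_{S_k}$ for some long $k$ is at most
\[
tN\P\{\xi>\delta a\}\,\E[R/(R+d)]\to0.
\]
Off this event, $M_a(t)\le d+|\inf_nX_n|+\Gamma$, where $\Gamma$ is the largest total length of a run of consecutive blocks in $[1,tN]$ that are not long. The infimum is finite by transience.

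If $\beta<1$, then $\limsup\E\Gamma/a\le Ct\delta^{1-\beta}$ by \eqref{eq:karamata}. Let $\beta\ge1$ and $\eta>0$. The probability that some run contains more than $\eta N$ blocks is at most $(2t/\eta+1)\exp(-\eta\delta^{-\beta}/2)+o(1)$. If no run does, then $\Gamma\le2\eta s$ outside an event of probability $o(1)$, by the law of large numbers. In both cases let $\delta\to0$.
\end{proof}

\subsection{General scales}

\begin{proof}[Proof of Theorem~\ref{thm:2}(ii)]
The assertions on $\Phi_a$ are in Proposition~\ref{prop:Phi}. Fix a sequence along which \eqref{eq:Phi} holds. It suffices to show that each of its subsequences has a further subsequence along which the conclusions hold. So we may pass to subsequences freely.

\emph{Step 1: coupling of the environments.} By Skorokhod's representation theorem, we can construct environments $\omega_a$ and $\cN$ on one probability space so that \eqref{eq:J1} holds a.s. By the properties of the $J_1$-topology, for each $i$ there is a window $l(i)=l_a(i)$ such that
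\[
l(i)r/N\to t_i,\qquad (x^a_{l(i)},v^a_{l(i)})\to(x_i,v_i).
\]
Put $L_a(t)=S_{r[tN/r]}/s$. Along a subsequence, the following hold a.s.\ for all $i$ and all rational $t,\eps>0$:
\begin{equation}\label{eq:good}
\Delta^a_{l(i)}\to0,\qquad \P_{\omega_a}\{M_a(t)>\eps s\}\to0,\qquad L_a(t)\to L(t).
\end{equation}
Indeed, Proposition~\ref{prop:defect} and a union bound give $\max_{l\le tN/r}((x_l^a+v_l^a)\wedge\Delta_l^a)\to0$ in probability, which yields the first relation. The second comes from Lemma~\ref{lem:back}. For $\beta\ge1$ the third is the law of large numbers. Let $\beta<1$. By \eqref{eq:karamata}, the windows with $x_l^a\le\eps$ contribute at most $Ct\eps^{1-\beta}$ to $L_a(t)$ in mean. The other windows are eventually the $l(i)$ with $t_i\le t$ and $x_i>\eps$, and their contributions tend to $x_i$ by Lemma~\ref{lem:piece}. So $L_a(t)\to L(t)$ in probability, hence a.s.\ along a subsequence.

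Fix a realization for which all this holds and no $t_i$ is rational. It is enough to show that the laws under $\P_{\omega_a}$ converge to the conditional laws given $\cN$.

\emph{Step 2: coupling of the walks.} By Lemma~\ref{lem:piece} and independence, the pieces of the windows $l(1),l(2),\dots$ converge jointly in distribution to $(h_i,y_i,c_i)$, $i\ge1$. Put
\[
H_a(t)=\sum_{l\le tN/r}h_l^a,\qquad \C_a(t)=\sum_{l\le tN/r}c_l^a(\infty).
\]
Let $t$ be rational. By \eqref{eq:means} and \eqref{eq:J1}, the mean contribution to $H_a(t)+\C_a(t)$ of the windows other than $l(1),\dots,l(m)$ tends to $\sum_{i>m,\,t_i\le t}(x_i^2+2v_i)$. This is small for large $m$. Hence $H_a(t)$ and $\C_a(t)$ converge to $H(t)$ and $\C(t)$, jointly with the pieces. By Skorokhod's theorem again, we may assume that these countably many convergences hold a.s., together with $M_a(t)/s\to0$.

\emph{Step 3: concatenation.} Put $u_l^a=m_{l-1}/a^2$. For rational $t<t_i<t'$ and large $a$ we have $H_a(t)\le u^a_{l(i)}\le H_a(t')-h^a_{l(i)}$. Therefore $u^a_{l(i)}\to H(t_i-)$. Define
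\begin{align*}
\Y_a(u)&=\widehat X_{a^2u}/s=(a/s)\sum_ly_l^a(u-u_l^a),\\
\A_a(u)&=\tau_{[a^2u]}/b=[a^2u]/b+\sum_lc_l^a\big(([a^2u]-1)/a^2-u_l^a\big).
\end{align*}
For $u<H(t)$ and large $a$, only the windows $l\le tN/r$ contribute to these sums. In the sum for $\A_a$, the terms $l(1),\dots,l(m)$ converge if $\A$ is continuous at $u$. The total of the other terms is asymptotically at most $\sum_{i>m,\,t_i\le t}c_i(\infty)$, since $\C_a(t)\to\C(t)$. As $a^2/b\to\sigma$, we get $\A_a(u)\to\A(u)$ at all continuity points $u>0$ of $\A$.

If $\beta<1$, the terms $l(1),\dots,l(m)$ of $\Y_a$ converge uniformly. The total of the others is asymptotically at most $\sum_{i>m,\,t_i\le t}x_i$, since $L_a(t)\to L(t)$. If $\beta\ge1$, we use that $H_a(t)\le u\le H_a(t')$ implies $L_a(t)\le\Y_a(u)\le L_a(t')$, and that $H^\leftarrow$ is continuous. In both cases $\Y_a\to\Y$ locally uniformly.

\emph{Step 4: first passage times.} Fix $z>0$. If $\beta<1$, then a.s.\ $z\in(L(t_i-),L(t_i))$ for some $i$. The Brownian path $\Y$ exceeds $z$ immediately after hitting it, and $\A$ is continuous on $(H(t_i-),H(t_i))$. If $\beta\ge1$, then a.s.\ $z$ is none of the $t_i$. So $\Y$ equals $z$ only at $H(z)$, and $\A$ is continuous there. In both cases $\widehat T_{[sz]}/a^2\to\Y^\leftarrow(z)$ and
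\[
T_{[sz]}/b=\A_a(\widehat T_{[sz]}/a^2)\to\T(z).
\]

\emph{Step 5: the position.} Assume that $\sigma=1$ or $\Lambda\{v>0\}=\infty$, so that $\A(\infty)=\infty$. Let $t_a\to t\ge0$, and define $m(a)$ by $\tau_{m(a)}\le[bt_a]<\tau_{m(a)+1}$. By Step 3, all limit points of $m(a)/a^2$ lie in
\[
I_t=\big[\inf\{u\ge0:\A(u)\ge t\},\,\A^\leftarrow(t)\big].
\]
For a sufficiently large fixed $t'$ we have $0\le\widehat X_{m(a)}-X_{[bt_a]}\le M_a(t')=o(s)$. Hence $X_{[bt_a]}/s\to\X(t)$ whenever $\Y$ is constant on $I_t$. If this is so for all $t$, the convergence is locally uniform.

If $\sigma=1$, every $I_t$ is a single point. Let $\sigma=0$. The $t_i$ with $v_i>0$ are dense, and $\A$ is constant inside $I_t$. So $I_t$ lies in one interval $[H(w-),H(w)]$. For $\beta\ge1$, $\Y$ is constant on such an interval.

Finally, let $\sigma=0$ and $\beta<1$, and fix $t>0$. If $I_t$ is not a point, its interior meets some $(H(t_i-),H(t_i))$. Then $t=\C(t_i-)+c_i(u)$ for some rational $u$. Given $\cN$, this has probability $0$, because $\C(t_i-)$ contains an exponential summand that is independent of all other terms. This gives the convergence of finite-dimensional distributions.
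\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(i)]
Sufficiency follows from (ii). For necessity, put $\nu_0=0$ and $\nu_i=\inf\{k>\nu_{i-1}:\Pi_{\nu_{i-1},k}\le1/2\}$. By $(\rho)$, the increments of $(\nu_i)$ are iid with finite mean. The variables $Q_i=R_{\nu_{i-1},\nu_i}$ are iid, and $R\le\sum_{i\ge1}2^{1-i}Q_i$.

Choose $\eps>0$ with $\P\{S_{[\eps N]}>s\}\le1/20$ for large $a$, and put $m=[\eps N/(2\E\nu_1)]$. Then $\P\{S_{\nu_m}>s\}\le1/10$ for large $a$. By tightness, there is $K$ such that $k=\lceil Kb\rceil$ satisfies $\P\{T_{[s]}\ge k\}\le1/10$ for large $a$. A geometric variable with mean $Q$ is at least $k$ with probability $(1+1/Q)^{-k}\ge e^{-k/Q}$. So (E2) gives $\P_\omega\{T_{S_{\nu_m}}\ge k\}\ge e^{-1}$ whenever $\max_{i\le m}Q_i\ge k$. It follows that
\[
\P\{\max_{i\le m}Q_i\ge k\}\le(e+1)/10<1/2,
\]
whence $m\P\{Q_1\ge k\}\le\log2$. Thus $\P\{Q_1>t\}=O(g(t))$. By Potter's bound,
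\[
\P\{R>t\}\le\sum_{i\ge1}\P\{Q_1>(3/2)^{i-1}t/4\}=O(g(t)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Assumption (1) implies \eqref{eq:tight} and $N\P\{R>bz\}\to\kappa z^{-\alpha}$ for $z>0$. The function $f(z)=\E[e^{-q(W-\xi_0)z}-e^{-qWz}]$ is continuous and at most $\E[1\wedge q\xi z]$. By \eqref{eq:small}, the second term of $\Phi_a$ satisfies
\[
N\E f(R/b)\to\kappa\int_0^\infty f(z)\alpha z^{-\alpha-1}\dd z=\kappa C_W\Gamma(1-\alpha)q^\alpha .
\]
Here $0<C_W\le\E\xi^\alpha<\infty$. By (2), the measures $N\P\{\xi>az,\ \rho\xi/\varphi(\xi)\in\cdot\}$ converge weakly to $z^{-\beta}\P\{\zeta\in\cdot\}$ for each $z>0$. Also $\varphi(ax)/b\to x^{\beta/\alpha}$ locally uniformly on $(0,\infty)$. Using \eqref{eq:karamata} for small $\xi/a$, we see that the first term of $\Phi_a$ tends to
\[
\int_0^\infty(1-e^{-px^2})\,\E\exp(-q\zeta Wx^{\beta/\alpha})\,\beta x^{-\beta-1}\dd x .
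\]
So Theorem~\ref{thm:2}(ii) applies. Taking $p=0$ in \eqref{eq:Phi} gives $\Lambda\{v>z\}=\kappa C_Wz^{-\alpha}$. In particular, $\Lambda\{v>0\}=\infty$ if $\sigma=0$. Subtracting the value at $p=0$ shows that the last display equals $\int(1-e^{-px^2})e^{-qv}\dd\Lambda$, which identifies $\Lambda$ on $\{x>0\}$. That part of $\Lambda$ gives mass $\E(\zeta W)^\alpha z^{-\alpha}$ to $\{v>z\}$, and the formula on $\{x=0\}$ follows.

The last assertion follows from $t/\varphi(t)\to0$ in the independent case. In the other case use that $\P\{\xi>t,\ \rho\xi>2\eps\varphi(\xi)\}\le\P\{\rho\xi>\eps\varphi(t)\}$ for large $t$, together with regular variation.
\end{proof}

\subsection{The diffusive scale}
From now on $\beta\in(0,1)$ and $\varphi(t)=t^2$. Thus $\sigma=1$, $s=a$ and $b=a^2$.

\begin{proof}[Proof of Theorem~\ref{thm:2}(iii)]
Sufficiency follows from (ii). Conversely, convergence to a process that is unbounded from above makes $T_n/n^2$ tight, so \eqref{eq:tight} holds by (i). By (ii), it remains to show that the law of $\X$ determines $\Lambda$.

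Say that a level $z\ge0$ is \emph{downcrossed} if $\X(t)>z>\X(t')$ for some $t<t'$. No point of the closed range of $L$ is downcrossed. Every other level is, because a.s.\ a Brownian path has no local point of increase \cite{DEK}. So the path of $\X$ determines the closed range of $L$. It then determines $L$, since $t=\lim_{\eps\to0}\eps^\beta\#\{i:t_i\le t,\ x_i>\eps\}$.

The time that $\X$ spends at the level $L(t-)$ equals $c_i(\infty)$ if $t=t_i$, and $0$ if $t$ is none of the $t_i$. Hence the path determines the Poisson random measure $\sum_i\delta_{(t_i,x_i,c_i(\infty))}$. From its intensity we read off $\int\one\{x\in E,\,v>0\}e^{-z/(2v)}\dd\Lambda$ for all $z>0$ and all Borel sets $E$. By the uniqueness of Laplace transforms, this determines $\Lambda$ on $\{v>0\}$. Admissibility determines the rest.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
Consider a piece with $x>0$ and put $A(u)=u+c(u)$. On $[0,h]$, $y$ is a reflected Brownian motion, and $c$ is $2v/x$ times its local time. By It\^o's formula, $\E e^{-qA(h)}=f_1(0)$ and $\E\int_0^hqe^{-qA-zy}\dd A=f_2(0)$, where $f_1$ and $f_2$ solve the following problems on $[0,x]$:
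\begin{alignat*}{3}
f_1''&=\mu^2f_1,&\qquad xf_1'(0)&=\mu^2vf_1(0),&\qquad f_1(x)&=1,\\
f_2''(w)&=\mu^2(f_2(w)-e^{-zw}),&xf_2'(0)&=\mu^2v(f_2(0)-1),&f_2(x)&=0.
\end{alignat*}
Multiply the equations by $\sinh(\mu(x-w))$ and integrate by parts. This shows that $f_1(0)=1/F$ and that $f_2(0)$ is the integrand in the numerator of \eqref{eq:laplace}. For $x=0$ the piece is an exponential holding time of mean $2v$, and the same expressions are valid.

The process $\X$ enters piece $i$ at time $H(t_i-)+\C(t_i-)$ and at level $L(t_i-)$, and almost every time belongs to some piece. By the compensation formula,
\[
\E e^{-z\X({\bf e}_q)}=\int f_2(0)\dd\Lambda\cdot\int_0^\infty\E e^{-zL(t)-qH(t)-q\C(t)}\dd t.
\]
The last expectation equals $\exp(-t\int(1-e^{-zx}/F)\dd\Lambda)$, which proves \eqref{eq:laplace}. To obtain \eqref{eq:mean}, differentiate at $z=0$ and use $\int_0^xw\mu\sinh(\mu(x-w))\dd w=\mu^{-1}\sinh\mu x-x$.
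\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $R\ge\rho_1\xi_1$, (a) implies (e). Under (a), Theorem~\ref{thm:3} therefore applies with $\kappa=0$ and $\zeta=0$, and gives (b) and (d). Clearly (d) implies (c).

Assume (b) or (c). Then $T_n/n^2$ is tight. In case (c) this is because $\Y(1)>0$ a.s.\ and $\{X_m\ge n\}\subset\{T_n\le m\}$. So \eqref{eq:tight} holds. Let $\Lambda$ be any subsequential limit in \eqref{eq:Phi}. We claim that $\Lambda\{v>0\}=0$.

In case (b), $\T(1)\ge\Y^\leftarrow(1)$ and the two variables have the same law, so they are equal a.s. Suppose that $\Lambda\{v>0\}>0$. Then with positive probability there is a point with $v_i>0$ and $L(t_i-)<1$. Such a point makes the inequality strict, a contradiction. In case (c), $\X(t)$ has the law of $t^{1/2}\Y(1)$, and hence of $\Y(t)$, for every $t>0$. So $\E\X({\bf e}_q)=\E\Y({\bf e}_q)$. Since $F$ is strictly increasing in $v$, formula \eqref{eq:mean} shows that this is impossible unless $\Lambda\{v>0\}=0$.

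The claim implies that $\Phi_a(0,1)\to0$ as $a\to\infty$. But
\[
\Phi_a(0,1)\ge(1-e^{-1})\,\E e^{-2W}\,N\P\{b<R\le2b\}.
\]
Thus $\P\{t<R\le2t\}=o(g(t))$, and summing over dyadic intervals gives (a).

Finally, assume (e) and $\E\rho^\gamma<1$ for some $\gamma>\beta/2$. Take $\gamma'\in(0,\beta/2)$. By Jensen's inequality, $\E\rho^{\gamma'}<1$. Choose $\eta<1$ so close to $1$ that the variables $z_k=\eta^{-k}\Pi_{0,k}/(1-\eta)$ satisfy $\sum_{k\ge0}\E[z_k^{\gamma'}+z_k^\gamma]<\infty$. Since $R=\sum_{k\ge0}\Pi_{0,k}\rho_{k+1}\xi_{k+1}$,
\[
\P\{R>t\}\le\sum_{k\ge0}\P\{\rho_{k+1}\xi_{k+1}>t/z_k\},
\]
and $z_k$ is independent of $\rho_{k+1}\xi_{k+1}$. By (e), $\P\{\rho\xi>t/z\}/g(t)\to0$ for each $z>0$. As in \eqref{eq:potter}, this ratio is at most $C(z^{\gamma'}+z^\gamma)$ for all $z>0$ and large $t$. Dominated convergence gives (a).
\end{proof}

\end{document}
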